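\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\noin}{\noindent}

\newtheorem*{theo}{Théorème}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Representations of minimal degree of the pure braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\selectlanguage{english}
\maketitle

\begin{abstract}
\noindent Modulo its center, the pure braid group $P_n$ is the pure
mapping class group of a sphere with $n+1$ marked points. We determine,
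in every characteristic, its smallest representations that involve all
of these points. Their degree is $n-1$ and they are twists of
specializations of the Gassner representation. This is a counterpart
for pure braids of Formanek's theorem on the Burau representation. It
follows that $P_n$ embeds in $\GL_{n-1}(\C)$ if and only if the Gassner
representation is faithful. We also find, for $r\geq 19$, the exact
maximum of the number of punctures of a Zariski dense local system of
rank $r$ on the sphere that is fixed by all pure braids.

\selectlanguage{french}
\begin{center}{\bf Résumé}\end{center}
\noindent Modulo son centre, le groupe de tresses pures $P_n$ est le
groupe modulaire pur d'une sphère à $n+1$ points marqués. Nous
déterminons, en toute caractéristique, ses plus petites représentations
faisant intervenir tous ces points. Elles sont de degré $n-1$ et
proviennent de la représentation de Gassner par spécialisation et
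torsion. Nous en tirons des conséquences pour les représentations
fidèles de $P_n$ et pour les systèmes locaux fixés par les tresses pures.
\end{abstract}

\selectlanguage{french}
\section*{Version française abrégée}

Soient $n\geq 4$ et $N=n+1$. Le quotient $\Gamma$ de $P_n$ par son centre
est le groupe fondamental de l'espace de modules $\mathcal{M}_{0,N}$.
Pour le groupe de tresses entier, Formanek \cite{F} a classé les
représentations complexes irréductibles de degré au plus $n-1$, et
Sysoeva \cite{S} celles de degré $n$ pour $n$ grand. La même question
pour $\Gamma$ se heurte à deux difficultés. Les générateurs ne sont plus
conjugués entre eux. De plus, l'oubli de points envoie $\Gamma$ sur un
groupe libre de rang deux, ce qui fournit des représentations
irréductibles de tout degré. Il faut donc se limiter aux représentations
qui font intervenir les $N$ points. Les résultats antérieurs que nous
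connaissons prescrivent les monodromies locales, comme celui de Terada
\cite{T} sur le système de Lauricella, ou bien concernent le rang deux
\cite{LLL} et le groupe $\mathrm{PU}(2,1)$ \cite{BLM}.

Nous disons qu'une représentation de $\Gamma$ est \emph{essentielle} si
l'image du sous-groupe brunnien n'est pas résoluble. Lorsque l'adhérence
de Zariski de l'image projective est simple non abélienne, cela signifie
que la représentation projective ne se factorise par l'oubli d'aucun
point.

\begin{theo}
On travaille sur un corps algébriquement clos quelconque.
\begin{itemize}
\item[$\bullet$] Toute représentation linéaire essentielle de $\Gamma$
est de degré au moins $N-2$. En cas d'égalité, elle est projectivement
équivalente à une spécialisation de la représentation de Gassner réduite.
\item[$\bullet$] Il en va de même des représentations projectives si
$N\geq 21$.
\item[$\bullet$] Le groupe $P_n$ n'a pas de représentation fidèle de
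degré strictement inférieur à $n-1$. Il se plonge dans $\GL_{n-1}(\C)$ si
et seulement si la représentation de Gassner est fidèle.
\item[$\bullet$] Considérons un système local irréductible de rang $r$
sur la sphère privée de $n\geq 20$ points, fixé par les tresses pures et
sans monodromie locale scalaire. Si l'adhérence de Zariski de sa
monodromie projective est simple non abélienne, alors $n\leq r+1$.
L'égalité n'a lieu que pour des systèmes de Jordan--Pochhammer, à torsion
près.
\end{itemize}
\end{theo}

\selectlanguage{english}
\section{The representations}

Let $K$ be an algebraically closed field of any characteristic, and let
$X$ be a set of $N=n+1\geq 5$ points on the sphere. We write $\Gamma$ for
the group of mapping classes of the sphere that fix each point of $X$.
Thus $\Gamma=\pi_1(\mathcal{M}_{0,N})$ and $P_n\cong\Gamma\times\Z$. For
$p\in X$, let $F_p$ be the kernel of the map that forgets $p$. The
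\emph{Brunnian subgroup} is $\Br=\bigcap_{p\in X}F_p$.

Forgetting all but four points maps $\Gamma$ onto a free group of rank
two, so every linear group with two generators is an image of $\Gamma$.
To set such representations aside, we call a linear or projective
representation $\rho$ of $\Gamma$ \emph{essential} if $\rho(\Br)$ is not
solvable.

Suppose for instance that the Zariski closure $S$ of the projective image
is a nonabelian simple group, finite or not. Then $\rho$ is essential
exactly when the projective representation does not factor through
forgetting a point. Indeed, a nontrivial image of the normal subgroup
$F_p$ is dense in $S$. If this happens for every $p$, then the iterated
commutator of all the $F_p$, which lies in $\Br$, has dense image too.

An \emph{arc} is an embedded arc joining two distinct points of $X$ and
otherwise missing $X$. The \emph{twist along} an arc is the Dehn twist
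about the boundary of a thin neighborhood of it. Triangles and
quadrilaterals have arcs as sides and no marked point inside. For a disc
$D$ whose boundary misses $X$, let $T_D$ be the twist about $\partial D$,
and let $\Gamma(D)$ be the group of classes supported in $D$. We use the
following standard facts (see \cite{Bi,FM}).

\begin{itemize}
\item[(F1)] Join $p$ to the $n$ other points by arcs that meet only at
$p$. The twists along these arcs generate $F_p$, and their product in
cyclic order is $1$. Conjugation by $\Gamma$ preserves the
$F_p$-conjugacy class of each of them.
\item[(F2)] If the marked points of $D$ are put in convex position, the
twists along the chords generate $\Gamma(D)$. Two discs with the same
marked points, or two arcs with the same ends, are equivalent under
$\Gamma$. They are equivalent under $\Gamma(D)$ if they lie in $D$.
\item[(F3)] (Lantern relation.) The product of the twists along the sides
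of a triangle, in the cyclic order prescribed by the orientation, is the
twist about the boundary of a neighborhood of the triangle. One vertex
may be replaced by a disc $C$. The curves for the two adjacent sides then
also enclose $C$, and the product acquires a factor $T_C$.
\end{itemize}

Let $q=(q_p)_{p\in X}$ be a family in $K\setminus\{0,1\}$ with product
$1$. It defines a local system of rank one on the punctured sphere, whose
first homology has dimension $N-2$. The group $\Gamma$ acts projectively
on this space, and we call this representation $\G(q)$. It lifts to a
linear representation, since it comes from a specialization of the
reduced Gassner representation of $P_n$ (see \cite{Bi}). Over $\C$ it is
the monodromy of Lauricella's system $F_D$ (see \cite{DM}).

We need one classical property of $\G(q)$: its restriction to each $F_p$
is a Jordan--Pochhammer representation. That is, the generators in (F1)
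lift to operators $x_1,\dots,x_n$ with
\begin{equation}\label{JP}
\rk(x_i-1)=1,\qquad \det x_i=q_pq_i,\qquad x_1\cdots x_n=q_p .
\end{equation}
The opposite orientation convention replaces $q$ by $q^{-1}$. This tuple
is the middle convolution of $(q_1,\dots,q_n)$ with parameter $q_p$, and
its formulas do not depend on the field (see \cite{DR}). An invertible
operator $x$ with $\rk(x-1)=1$ is called a \emph{pseudo-reflection}.

Finally, we call a projective representation \emph{untwisted} if twists
along disjoint arcs always have commuting lifts. Linear representations
are untwisted. In an untwisted representation, classes supported in two
discs with disjoint interiors have commuting lifts, by (F2). Since $T_D$
is supported both in $D$ and in the complementary disc, its lifts commute
with the lifts of all classes supported on either side of $\partial D$.

\section{Degree of the representations}

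We first prove the lower bound.

\begin{theorem}\label{bound}
An essential linear representation of $\Gamma$ has degree at least $N-2$.
The same holds for an essential untwisted projective representation.
\end{theorem}

\noin\textbf{Proof.} Let $\rho:\Gamma\to\PGL(V)$ be essential. The proof
rests on four lemmas. None of them requires $\rho$ to be untwisted.

\begin{lemma}\label{quot}
The group $\rho(\Gamma)$ has a quotient $Q\neq 1$ in which the image of
every $F_p$ has trivial centralizer.
\end{lemma}

\begin{proof}
Let $G$ be the quotient of the Zariski closure of $\rho(\Gamma)$ by its
largest solvable normal subgroup. The closure of the image of $\Br$ in
$G$ is nontrivial and normal, so it contains a minimal nontrivial closed
normal subgroup $M$ of $G$. Let $C$ be the centralizer of $M$ in $G$. The
group $M\cap C$ is abelian and normal, hence trivial. Let $Q$ be the
image of $\Gamma$ in $G/C$. It is dense there, so $Q\neq1$. If $g\in G$
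commutes modulo $C$ with the image of $F_p$, then it does so with the
closure of this image, which contains $M$. Hence
$[g,M]\subset M\cap C=1$ and $g\in C$.
\end{proof}

We fix such a $Q$. If two classes do not commute in $Q$, their lifts to
$\GL(V)$ do not commute, even modulo scalars.

\begin{lemma}\label{top}
The following statements hold in $Q$.
\begin{itemize}
\item[(i)] The twists along two sides of a triangle do not commute.
\item[(ii)] Let $p,c,p',c'$ be the vertices of a quadrilateral in cyclic
order, and let $a$ be the twist along the diagonal $pp'$. There are a
sign $\epsilon$ and a side at $c$ with the following property. If
$\alpha$ is the twist along that side and $\beta$ is the twist along the
opposite side, then $e=a^{-1}\alpha^{-\epsilon}a\,\alpha^{\epsilon}$ does
not commute with $\beta$.
\item[(iii)] If each side of $\partial D$ contains at least two marked
points, then $T_D\neq 1$.
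\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that the twists along the sides $pr$ and $ps$ of a triangle
commute in $Q$. By (F3), the twist along $rs$ commutes with both of them.
It also commutes with the twists along arcs that join $p$ to the
remaining points outside the triangle. By (F1) it centralizes the image
of $F_p$, so it is trivial in $Q$.

By (F2), every arc with ends $r,s$ now has trivial twist. Let $t$ be any
other marked point and consider a triangle $rst$. The twists along $rs$
and $rt$ commute, so the twist along $st$ is trivial, by the same
argument. Hence $F_s$ has trivial image, and the centralizer of this
image is $Q\neq 1$. This is a contradiction.

(ii) Let $\Delta$ be a thin neighborhood of the triangle $pcp'$. Number
the twists $\alpha_1,\alpha_2$ along the two sides at $c$ so that
$a\alpha_1\alpha_2=T_\Delta$. Then $a$ commutes with $\alpha_1\alpha_2$,
so we may put
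$$e=a^{-1}\alpha_1^{-1}a\,\alpha_1=a^{-1}\alpha_2\,a\,\alpha_2^{-1}
\in\Gamma(\Delta).$$
Let $\beta_1,\beta_2$ be the twists along the two sides at $c'$, and
suppose that $e$ commutes with both in $Q$. Let $\gamma$ be the twist
along the diagonal $cc'$. The product of $\beta_1,\gamma,\beta_2$, in
this order or the reverse one, is $T_{\Delta'}T_\Delta^{-1}$, where
$\Delta'$ is a neighborhood of the quadrilateral. This product commutes
with $e$, so $\gamma$ commutes with $e$ in $Q$. The remaining marked
points can be joined to $c'$ by arcs that miss $\Delta$. By (F1), $e$
centralizes the image of $F_{c'}$. So $e=1$ in $Q$, which contradicts (i).

(iii) Suppose that $T_D=1$ in $Q$. By (i), $D$ contains at least three
marked points. Choose marked points $p,p'$ in $D$ and $c,c'$ outside $D$,
and apply (ii) to a quadrilateral with these vertices. After exchanging
$p$ and $p'$ if necessary, the arcs of $\alpha,a,\beta$ form an embedded
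path through $c,p,p',c'$.

The complement of this path is an open disc. In it, choose a disc $C$
whose marked points are those of $D$ other than $p,p'$. Choose a triangle
with base $pp'$ and third vertex $C$ that meets the path only along its
base. Let $g$ and $h$ be the twists for its sides at $p$ and $p'$
respectively. The triangle can be placed on either side of its base, so
we may assume that (F3) reads $agh=T_CT_{D'}$. Here $D'$ has the same
marked points as $D$, so $T_{D'}$ is conjugate to $T_D$. Therefore
$$a=(T_Ch^{-1})\,g^{-1}\quad\mbox{in }Q.$$
The first factor commutes with $\alpha$, so
$e=g\,\alpha^{-\epsilon}g^{-1}\alpha^{\epsilon}$ in $Q$. Both $g$ and
$\alpha$ commute with $\beta$. This contradicts (ii).
\end{proof}

\begin{lemma}\label{step}
Let $D\subset D'$ be discs such that $D$ contains between $2$ and $N-2$
marked points and $D'\setminus D$ contains exactly one marked point $p$.
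There is an arc in $D'$, starting at $p$ and crossing $\partial D$ once,
whose twist does not commute with $T_D$ in $Q$.
\end{lemma}

\begin{proof}
Choose the arcs in (F1) so that those ending in $D$ lie in $D'$ and cross
$\partial D$ once, while the others miss $D$. By Lemma \ref{top}(iii),
$T_D$ fails to commute in $Q$ with the twist along one of these arcs.
That arc must end in $D$.
\end{proof}

From now on $[g,h]$ means $gh-hg$. A \emph{ladder of length $m$} is a
family $a_1,b_1,\dots,a_m,b_m$ in $\End(V)$ such that
$$[a_k,a_l]=[a_k,b_l]=0\quad(k<l),\qquad [a_k,b_k]\neq 0 .$$
We give $V\oplus V^*$ the symplectic form
$\Omega((v_1,f_1),(v_2,f_2))=f_1(v_2)-f_2(v_1)$. A pair
$(v,f)\in V\times V^*$ defines a linear map $\theta(g)=(gv,f\circ g)$
from $\End(V)$ to $V\oplus V^*$, and
\begin{equation}\label{form}
\Omega(\theta(g),\theta(h))=f([g,h]v).
\end{equation}
In particular, $\theta(1)$ is orthogonal to the image of $\theta$.

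\begin{lemma}\label{ladder}
Given a ladder of length $m$, the vectors $\theta(a_k),\theta(b_k)$ span
a nondegenerate subspace of dimension $2m$ for generic $(v,f)$.
Consequently $m\leq\dim V-1$.
\end{lemma}

\begin{proof}
For generic $(v,f)$ we have $v\neq0$ and $f([a_k,b_k]v)\neq 0$ for all
$k$. By (\ref{form}), the $\theta(a_k)$ are pairwise orthogonal, and the
matrix $(\Omega(\theta(a_k),\theta(b_l)))$ is triangular and invertible.
So the Gram matrix of the $2m$ vectors is invertible. Their span is
orthogonal to $\theta(1)\neq0$, whence $2m<2\dim V$.
\end{proof}

Assume now that $\rho$ is untwisted. Let
$D_0\supset D_1\supset\dots\supset D_m$ be discs, each containing one
marked point fewer than the preceding one, with at most $N-1$ points in
$D_0$ and at least two in $D_m$. For $1\leq k\leq m$, let $a_k$ be a lift
of $T_{D_k}$. Let $b_k$ be a lift of the twist that Lemma \ref{step}
provides for $D_k\subset D_{k-1}$. When $l>k$, both $a_l$ and $b_l$ lift
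classes supported in $D_k$, so they commute with $a_k$. We have thus
attached a ladder to any such chain of discs. The longest chains have
$m=N-3$, and Lemma \ref{ladder} gives $\dim V\geq N-2$.\hfill$\square$

\begin{remark}
The use of the form (\ref{form}) to bound a degree is due to Kionke and
Schesler \cite{KS}, who applied it to direct products of nonabelian
groups. Lemma \ref{ladder} is a triangular version of their argument.
Lemma \ref{top} is what makes a ladder of full length available along
every chain of discs.
\end{remark}

\begin{remark}
For the full braid group, Formanek \cite{F} classified the irreducible
complex representations of degree at most $n-1$, and Sysoeva \cite{S}
those of degree $n$ for large $n$. These results do not apply to $P_n$,
since a representation of $P_n$ need not extend to the braid group and
its generators need not be conjugate.
\end{remark}

\section{Description of the representations when the degree is minimal}

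We now state the classification in the extremal degree, followed by its
projective version and two applications.

\begin{theorem}\label{equal}
An essential representation of $\Gamma$ of degree $N-2$, linear or
untwisted projective, is projectively equivalent to some $\G(q)$.
Conversely, suppose that $K=\C$ and that no product $q_pq_{p'}$ with
$p\neq p'$ is a root of unity. Then all the $F_p$ have the same Zariski
closure in $\G(q)$, this closure is a nonabelian simple group, and
$\G(q)$ is essential. In particular, Theorem \ref{bound} is sharp for
every $N\geq5$.
\end{theorem}

\begin{theorem}\label{proj}
Let $N\geq 21$. Every essential projective representation of $\Gamma$ of
degree at most $N-2$ is equivalent to some $\G(q)$.
\end{theorem}

\begin{theorem}\label{faith}
Let $n\geq4$. The group $P_n$ has no faithful representation of degree
less than $n-1$, over any field. It embeds in $\GL_{n-1}(\C)$ if and only
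if its Gassner representation is faithful.
\end{theorem}

\begin{theorem}\label{fixed}
Let $n\geq 20$ and let $g_1,\dots,g_n\in\GL_r(K)$ be nonscalar matrices
with product $1$. Assume that they generate an irreducible group whose
image in $\PGL_r(K)$ has a nonabelian simple Zariski closure. If the
conjugacy class of the tuple is fixed by the pure braid group, then
$n\leq r+1$. If $n=r+1$, then multiplying the $g_i$ by suitable scalars
gives a Jordan--Pochhammer tuple (\ref{JP}). Over $\C$, equality occurs
for every $r\geq 19$.
\end{theorem}

\noin\textbf{Proof of Theorem \ref{equal}.} We need the classical
rigidity of Jordan--Pochhammer tuples (compare \cite{Ka,DR}). We include
a proof valid over any field.

\begin{lemma}\label{rigid}
Let $\dim V=n-1\geq 2$, and let $x_1,\dots,x_n$ be pseudo-reflections of
$V$ whose product is a scalar $\lambda$. They generate an irreducible
group if and only if $\lambda\neq1$ and $\det x_i\neq\lambda$ for all
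$i$. In that case the tuple is determined up to conjugacy by $\lambda$
and the $\det x_i$.
\end{lemma}

\begin{proof}
Write $x_i=1+u_i\otimes\varphi_i$, and let $M$ be the matrix
$(\varphi_i(u_j))$. Define operators $\tilde x_i(y)=y+(My)_i\,e_i$ on
$K^n$. The map $u:K^n\to V$ that sends $e_i$ to $u_i$ intertwines
$\tilde x_i$ with $x_i$. Write $M=U+L$, with $U$ strictly upper
triangular and $L$ lower triangular. Computing the coordinates from the
last to the first, we find that $R=\tilde x_1\cdots\tilde x_n$ satisfies
\begin{equation}\label{cox}
R=(1-U)^{-1}(1+L),\qquad R-1=(1-U)^{-1}M .
\end{equation}

Suppose that the group is irreducible. The $u_i$ span $V$ and the
$\varphi_i$ span $V^*$, so $\rk M=n-1\geq2$. If $\lambda$ were $1$, the
image of $R-1$ would lie in the line $\ker u$, contrary to (\ref{cox}).
Now fix $i$. The $x_j$ with $j\neq i$ also generate an irreducible group,
so the $u_j$ with $j\neq i$ form a basis. If $\det x_i=\lambda$, then
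$u_i$ is fixed by $\lambda x_i^{-1}=x_{i+1}\cdots x_nx_1\cdots x_{i-1}$.
Since these $u_j$ are independent, $u_i$ is then fixed by each factor.
This contradicts irreducibility.

Suppose conversely that $\lambda\neq1$ and that
$\mu_i=\det x_i\neq\lambda$ for all $i$. The map $u$ is onto, because its
image contains that of $x_1\cdots x_n-1$. The matrix $R$ acts as
$\lambda$ on $V$ and as $1$ on the line $\ker u$. So $R-\lambda$ has rank
one, say with entries $\kappa_i\psi_j$. By (\ref{cox}), the principal
minor of $R$ on the indices $j,\dots,n$ is $\mu_j\cdots\mu_n$. It also
equals $\lambda^{n-j}(\lambda+\sum_{i\geq j}\kappa_i\psi_i)$. Hence
$$\kappa_j\psi_j=(\mu_j-\lambda)\prod_{i>j}(\mu_i/\lambda)\neq0 .$$
This determines $R$ up to conjugation by a diagonal matrix. The
triangular factorization in (\ref{cox}) is unique, so $M$ is determined
up to the same conjugation. So, therefore, is the tuple acting on
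$V=K^n/\ker(R-1)$.

Finally, let $W\neq0$ be an invariant subspace and put
$I=\{i:u_i\in W\}$. For $j\notin I$, the form $\varphi_j$ vanishes on
$W$. Thus $I$ is not empty, as $\lambda\neq1$, and the $e_i$ with
$i\in I$ span an $R$-stable subspace. No off-diagonal entry of $R$ is
zero. So $I=\{1,\dots,n\}$ and $W=V$.
\end{proof}

Let $\rho:\Gamma\to\PGL(V)$ be essential and untwisted, with
$d=\dim V=N-2$. Fix an arc, and let $D$ be the disc complementary to a
thin neighborhood of it. Let $A$ be a lift of $T_D$, which is the twist
along the arc. Let $\OO\subset\End(V)$ be the algebra spanned by the
lifts of $\Gamma(D)$. The operator $A$ is central in $\OO$, and it is not
scalar by Lemma \ref{top}(iii). The first three steps show that $A$ is a
multiple of a pseudo-reflection.

For a set $t$ of three marked points of $D$, choose a disc
$\Delta\subset D$ whose marked points are those of $t$. Let $J_t$ be the
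two-sided ideal of $\OO$ generated by the commutators of the lifts of
$\Gamma(\Delta)$. By (F2), it does not depend on $\Delta$. Let $P$ and
$P'$ lift the twists along two sides of a triangle in $\Delta$. These two
twists and $T_\Delta$ generate $\Gamma(\Delta)$. So $J_t$ is generated by
the single element $E=[P,P']$, which is nonzero by Lemma \ref{top}(i).

\medskip\noin\emph{Step 1. There is a unique scalar $s_t$ with
$(A-s_t)J_t=0$.}
Take a chain of discs with $D_1=D$ and $D_m=\Delta$, so that $m=N-4$, and
form its ladder. Consider the $2m+4=2d$ vectors
$$\theta(a_k),\ \theta(b_k)\ \ (1\leq k\leq m),\qquad
\theta(P),\ \theta(AP),\ \theta(P'),\ \theta(AP')$$
for generic $(v,f)$. They are all orthogonal to $\theta(1)\neq 0$, so
their Gram matrix is singular. The $\theta(a_k)$ are orthogonal to one
another and to the last four vectors, and they pair perfectly with the
$\theta(b_k)$. Hence the Gram matrix of the last four vectors is
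singular. We have $[P,AP]=[P',AP']=0$ and $[A^iP,A^jP']=A^{i+j}E$, so
this says that
$$f(Ev)\,f(A^2Ev)=f(AEv)^2 .$$
This identity holds generically, hence for all $v$ and $f$. Fix a vector
$w=Ev\neq0$. As polynomials in $f$, the linear form $f(w)$ divides
$f(Aw)^2$, so $Aw\in Kw$. Every nonzero vector in the image of $E$ is
thus an eigenvector of $A$. Therefore $A$ acts on this image by a scalar
$s_t$, and $(A-s_t)J_t=0$ because $A$ is central in $\OO$.

\medskip\noin\emph{Step 2. The scalar $s_t$ does not depend on $t$.}
It is enough to compare two triples $t=\{c,p,p'\}$ and $t'=\{p,p',c'\}$.
Apply Lemma \ref{top}(ii) to a quadrilateral $pcp'c'$ in $D$, and denote
lifts by the same letters. Then $[e,\beta]\neq0$. Modulo $J_t$ we have
$e=1$. Modulo $J_{t'}$, the element $\beta$ commutes with $a$ as well as
with $\alpha$, hence with $e$. So $[e,\beta]$ is a nonzero element of
$J_t\cap J_{t'}$, and $s_t=s_{t'}$.

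Call the common value $s$ and put $\nu=A-s$. This operator is neither
zero nor injective. We claim that
\begin{equation}\label{comm}
\nu\,[g,h]=0\qquad\mbox{for all }g,h\in\OO .
\end{equation}
It suffices to show that the lifts of the twists along the chords in (F2)
commute modulo $J=\sum_tJ_t$. This is clear for disjoint chords and for
chords with a common end. Consider crossing chords $13$ and $24$, where
$1,2,3,4$ are in cyclic order. The twist along $12$, or its inverse,
carries the chord $13$ to an arc that passes on the other side of the
point $2$ and misses the chord $24$. Modulo $J_{\{1,2,3\}}$, this
conjugation does not change the lift of the twist along $13$. This proves
(\ref{comm}).

\medskip\noin\emph{Step 3. The operator $\nu$ has rank one.}
A chain of discs with $D_0=D$ gives a ladder of length $N-4=d-2$ inside
$\OO$. Take $(v,f)$ generic, so that in particular $v$ is not an
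eigenvector of $A$ and $f$ does not vanish on $\ker\nu$. The vectors
$\theta(1)$ and $\theta(A)$ are independent, and they are orthogonal to
the nondegenerate subspace of Lemma \ref{ladder}. Hence
$\dim\theta(\OO)\geq 2d-2$.

Let $\ell=\rk\nu$, and consider the surjection
$$\Pi:V\oplus V^*\longrightarrow \nu V\oplus V^*\nu,\qquad
(v',f')\longmapsto(\nu v',f'\circ\nu).$$
Its target has dimension $2\ell$. Choose $w\in\ker\nu$ with $f(w)\neq0$.
The vector $(w,0)$ lies in $\ker\Pi$. It is not orthogonal to
$\theta(1)$, so it does not lie in $\theta(\OO)$. Thus
$\theta(\OO)+\ker\Pi$ has codimension at most one, and
$$\dim\Pi(\theta(\OO))\geq 2\ell-1 .$$
On the other hand, $\langle f'\circ\nu,\nu v'\rangle=f'(\nu v')$ is a
well-defined perfect pairing, which makes the target of $\Pi$ a
symplectic space. For $g,h\in\OO$, the symplectic product of
$\Pi(\theta(g))$ and $\Pi(\theta(h))$ is $f(\nu[g,h]v)$. This is zero by
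(\ref{comm}). So $\Pi(\theta(\OO))$ is isotropic. It follows that
$2\ell-1\leq\ell$, that is, $\ell=1$.

\medskip\noin\emph{Step 4. Identification with $\G(q)$.}
The twist along every arc now has a lift that is a pseudo-reflection.
This lift is unique, because $d\geq3$. Fix $p\in X$, let $x_1,\dots,x_n$
be these lifts for the generators of $F_p$ in (F1), and let $H$ be the
group that they generate. Their product is a scalar $\lambda$. By (F1)
and uniqueness, a lift of any class in $\Gamma$ conjugates each $x_i$ to
an $H$-conjugate of $x_i$. In particular it normalizes $H$.

The representation $\rho$ is irreducible. Otherwise, Theorem \ref{bound}
would show that $\Br$ has solvable image on each composition factor,
hence on $V$. By Clifford's theorem, $V$ is a semisimple $H$-module. A
simple submodule on which $x_1$ acts nontrivially contains the line
$(x_1-1)V$, so there is exactly one such submodule. It is stable under
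the lifts of $\Gamma$, since they preserve the $H$-conjugacy class of
$x_1$. So it equals $V$, and $H$ is irreducible.

Put $q_p=\lambda$ and $q_i=\det x_i/\lambda$. By Lemma \ref{rigid}, none
of these numbers is $1$. Their product is $\lambda^{1+d-n}=1$. By
(\ref{JP}) and Lemma \ref{rigid}, we can identify $V$ with the space of
$\G(q)$ so that the two tuples $(x_i)$ agree. For any class in $\Gamma$,
its lifts in $\rho$ and in $\G(q)$ then conjugate each $x_i$ to the same
operator, again by (F1) and uniqueness. By Schur's lemma these lifts are
proportional. Hence $\rho=\G(q)$.

\medskip\noin\emph{Step 5. The converse.}
Let $K=\C$, and suppose that no $q_pq_{p'}$ is a root of unity. Each
$x_i$ in (\ref{JP}) then generates a Zariski dense subgroup of a
one-dimensional torus. So the closure $S_p$ of the image of $F_p$ in
$\PGL(V)$ is connected. It is irreducible by Lemma \ref{rigid}. Its
centralizer in $\PGL(V)$ is trivial: as $d\geq3$, an operator that
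commutes with a pseudo-reflection up to a scalar commutes with it
exactly.

The closure $S$ of the image of $\Gamma$ is generated by the $S_p$. It is
therefore connected and irreducible, hence semisimple with trivial
center. Each $S_p$ is normal in $S$ with trivial centralizer, so $S_p=S$.
If $S$ had two or more simple factors, it would preserve a decomposition
$V=V_1\otimes V_2$ with $\dim V_1,\dim V_2\geq2$. But a diagonalizable
operator of the form $g\otimes h$ cannot have eigenvalues of
multiplicities $d-1$ and $1$. Hence $S$ is simple, and $\G(q)$ is
essential by the criterion of Section 1.\hfill$\square$

\bigskip\noin\textbf{Proof of Theorem \ref{proj}.} Let $\rho$ be
essential of degree $d\leq N-2$. By Theorems \ref{bound} and \ref{equal},
it is enough to show that $\rho$ is untwisted. Suppose instead that the
twists along two disjoint arcs have lifts $y,z$ with $zy=\omega yz$ and
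$\omega\neq1$. Then $y$ permutes the generalized eigenspaces of $z$ and
fixes none of them. Let $V_1$ be the sum of one such space from each
orbit, so that $\dim V_1\leq d/2$. The algebra of operators commuting
with $y$ and $z$ embeds in $\End(V_1)$. By Lemma \ref{ladder}, a ladder
in this algebra has length at most $d/2-1$. We shall construct a longer
one.

Let $D_0$ be a disc that misses the two arcs and contains the other $N-4$
points, and put $m=N-6$. Choose $D_1\subset D_0$ containing all of these
points but one. Given $D_k\subset D_{k-1}$ with $k\leq m$, take the arc
provided by Lemma \ref{step}. Then let $D_{k+1}\subset D_k$ be a disc
that misses this arc and contains all the marked points of $D_k$ except
the end of the arc. Let $a_k$ lift $T_{D_k}$, and let $b_k$ lift the
twist along the arc. Modulo scalars, $a_k$ and $b_k$ do not commute with
each other, but they commute with $y$ and $z$. Also modulo scalars, $a_k$
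commutes with $a_l,b_l$ for $l\geq k+1$, and $b_k$ commutes with
$a_l,b_l$ for $l\geq k+2$.

We run through the indices $k$, starting at $1$, while enlarging a group
$\Lambda\subset\GL(V)$. Initially $\Lambda$ is generated by $y$, $z$ and
the scalars. At index $k$ it will have two properties modulo scalars: it
is abelian, and it commutes with all $a_l,b_l$ for $l\geq k$.

Let $Z$ be the center of $\Lambda$. Elements in distinct cosets of $Z$
are eigenvectors for conjugation by $\Lambda$ with distinct characters.
They are therefore linearly independent, and $[\Lambda:Z]\leq d^2$. The
commutator pairing on the finite abelian group $\Lambda/Z$ is
nondegenerate. So every character $\Lambda/Z\to K^*$ is given by the
commutator with some element of $\Lambda$. At index $k$ there are two
cases.

\begin{itemize}
\item Both $a_k$ and $b_k$ centralize $Z$. After multiplication by
elements of $\Lambda$, they become operators $a_k',b_k'$ that centralize
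$\Lambda$. These still do not commute with each other. We record this
pair, adjoin $a_k'$ to $\Lambda$, and pass to $k+1$. The index
$[\Lambda:Z]$ does not change.

\item One of $a_k,b_k$ does not centralize $Z$. We adjoin it to $\Lambda$
and pass to $k+2$. Let $\Lambda'$ be the new group and $Z'$ its center.
Then $\Lambda\cap Z'$ is a proper subgroup of $Z$. Also $\Lambda Z'$
centralizes $Z$, so it is a proper subgroup of $\Lambda'$. Hence
$[\Lambda':Z']\geq4[\Lambda:Z]$.
\end{itemize}

We stop when $k>m$. If the two cases have occurred $m_1$ and $m_2$ times,
then $m_1+2m_2\geq N-6$. The recorded pairs form a ladder commuting with
$y$ and $z$, so $m_1\leq d/2-1$. The initial index is at least $4$, so
$4^{m_2+1}\leq d^2$. Altogether,
$$N-6\leq \frac d2-1+2(\log_2d-1).$$
Since $d\leq N-2$, this gives $2^{N-4}\leq(N-2)^4$. That is false for
$N=21$, where $2^{17}=131072>130321=19^4$, and so for all larger $N$.
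\hfill$\square$

\bigskip\noin\textbf{Proof of Theorem \ref{faith}.} The group $\Br$ is
not solvable, by Theorem \ref{equal}. So a faithful representation of
$P_n\cong\Gamma\times\Z$, extended to an algebraically closed field, is
essential on $\Gamma$. By Theorem \ref{bound}, its degree is at least
$n-1$.

Suppose that a faithful complex representation of degree $n-1$ exists.
Since $\Gamma$ has trivial center, the associated projective
representation of $\Gamma$ is faithful. It is some $\G(q)$, by Theorem
\ref{equal}. A pure braid in the kernel of the Gassner representation
acts trivially in $\G(q)$, so it is a power of the full twist. The full
twist has infinite order in the Gassner representation, as its
determinant shows. So the kernel is trivial.

Conversely, over the field $\mathbb{Q}(t_1,\dots,t_n)$ the Gassner
representation is the sum of the trivial representation and one of degree
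$n-1$, and this field embeds in $\C$.\hfill$\square$

\bigskip\noin\textbf{Proof of Theorem \ref{fixed}.} Add a base point $p$
to the $n$ punctures, so that $N=n+1\geq21$, and regard the tuple as a
representation of $F_p$. By hypothesis, conjugation by $\Gamma$ preserves
its isomorphism class. By Schur's lemma it extends to a projective
representation $\rho$ of $\Gamma$ of degree $r$. Let $S$ be the closure
of $\rho(F_p)$. For each puncture $i$, the subgroup $F_p\cap F_i$ is
normal in $F_p$ and its image contains the class of $g_i$. This image is
therefore dense in $S$. The iterated commutator of these subgroups lies
in $\Br$ and has dense image in $S$, so $\rho$ is essential.

Theorem \ref{proj} now gives $r\geq n-1$, and $\rho=\G(q)$ in the case of
equality. Conversely, take a tuple (\ref{JP}) with $q$ as in the second
part of Theorem \ref{equal}, and divide its last entry by $q_p$. The
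resulting tuple satisfies all the hypotheses, with $n=r+1$.
\hfill$\square$

\begin{remark}
Terada \cite{T} characterized Lauricella's system by its local exponents.
Theorem \ref{equal} characterizes its monodromy by the rank, with no
assumption on the local monodromies. That these are multiples of
pseudo-reflections is the content of Steps 1 to 3.
\end{remark}

\begin{remark}
Finite braid group orbits in rank two are studied by Lam, Landesman and
Litt \cite{LLL}. Fixed points in $\mathrm{PU}(2,1)$, among which the
Gassner family appears, are studied by Bronstein, Le Fils and Maret
\cite{BLM}. Theorem \ref{fixed} allows arbitrary rank, but it concerns
fixed points only and not all finite orbits. We do not claim that the
thresholds $21$ and $20$ in Theorems \ref{proj} and \ref{fixed} are
optimal. Theorem \ref{faith} does not decide whether the Gassner
representation is faithful.
\end{remark}

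\end{document}
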